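\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}

\title[Unstable global fixed points]{Global fixed points of abelian actions\\ need not persist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37C85, 37C25; Secondary: 37E30, 55M20, 57R30}
\thanks{Keywords: global fixed point, commuting vector fields, nilpotent group, stability, continuation, compact leaf}

\begin{abstract}
Two commuting vector fields on a closed surface of non-zero Euler characteristic have a common zero by a theorem of Lima. We show that, unlike the zeros of a single vector field, these points satisfy no persistence principle. There is a real-analytic family of actions of $\R^2$ on the sphere in which two centers collide and disappear while two others are born far away. On every closed manifold of dimension at least two we construct a smooth action of $\R^2$ with finitely many fixed points, none of them stable. In particular we determine the finitely generated nilpotent groups whose global fixed points can be continued along paths of actions close to the trivial one.
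\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed manifold with $\chi(M)\neq 0$. Every vector field on $M$ has a zero and every map homotopic to the identity has a fixed point. Index theory gives more than existence. Some component of the fixed point set survives all small perturbations (Kinoshita \cite{Ki}, O'Neill \cite{ON}). Moreover, along any homotopy there is a connected set of fixed points joining the two ends (Leray and Schauder \cite{LS}, Browder \cite{Br}).

On surfaces the existence statement extends to abelian actions.

\begin{teo}[Lima \cite{Li}, Bonatti \cite{Bo1,Bo2}]
\label{teo:lima}
Let $S$ be a closed surface with $\chi(S)\neq0$. Then every action of $\R^k$ on $S$ has a global fixed point. The same holds for every action of $\Z^k$ whose generators are sufficiently $C^1$-close to the identity.
\end{teo}

Further results in the abelian case can be found in \cite{Ha,FHP}, and versions for nilpotent groups in \cite{Pl,DFF,Ri}. It is natural to ask whether the two persistence properties extend as well. In the language of foliations, the question is whether the compact leaves of a perturbed torus fibration \cite{Bo2,BH} can be followed along a deformation, as the closed orbits of a perturbed circle fibration can \cite{Fu}.

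The known results on persistence need additional hypotheses. Hirsch \cite{Hi1} and Stowe \cite{St} prove the stability of a fixed point under cohomological conditions on its linear part. Bonatti \cite{Bo3} and Hirsch \cite{Hi2} find global fixed points inside an isolated set of zeros, of non-zero index, of one of the vector fields of the action. To our knowledge the general question had not been decided. We answer it in the negative, already for real-analytic actions on $\Sp^2$.

\medskip
\noindent{\it Conventions}. Ambient manifolds are connected. Manifolds, maps and vector fields are of class $C^\infty$, and we always use the $C^\infty$ topology. A \emph{commuting pair} is a pair $P=(X,Y)$ of vector fields with $[X,Y]=0$. We denote by $\Fix(P)$ the set of their common zeros.

\medskip
We say that a global fixed point $p$ of an action is \emph{stable} if, given a neighborhood $U$ of $p$, every sufficiently close action has a global fixed point in $U$. Consider now a path of actions on $M$ indexed by $\lambda\in[-1,1]$, and the set of points $(\lambda,p)$ such that $p$ is a global fixed point for the parameter $\lambda$. We say that the path \emph{admits a continuation} if some connected component of this set meets both $\{-1\}\times M$ and $\{1\}\times M$.

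\begin{teo}
\label{teo:analytic}
Let $n\geq2$. There exist a real-analytic family $(P_\lambda)_{\lambda\in[-1,1]}$ of commuting pairs on $\Sp^n$ and disjoint closed balls $K_+,K_-\subset\Sp^n$ such that:
\begin{itemize}
\item[$(i)$] $\Fix(P_0)$ consists of two points, one in each ball;
\item[$(ii)$] $\Fix(P_\lambda)$ is an $(n-2)$-sphere contained in $K_+$ if $\lambda>0$;
\item[$(iii)$] $\Fix(P_\lambda)$ is an $(n-2)$-sphere contained in $K_-$ if $\lambda<0$.
\end{itemize}
\end{teo}

When $n=2$ the local model is the polynomial pair
\[
X=-(x^2+\lambda y^2+\lambda^2)\,\partial_x-\tfrac12xy\,\partial_y,\qquad
Y=xy^2\,\partial_x+\tfrac12(\lambda+y^2)\,y\,\partial_y .
\]
For $\lambda<0$ it has two fixed points. Both are centers for $X$ and sources for $Y$. They merge at $\lambda=0$, and for $\lambda>0$ the field $X$ has no zero at all.

In the smooth category the phenomenon does not depend on the topology of the manifold.

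\begin{teo}
\label{teo:smooth}
Let $M$ be a closed manifold of dimension at least $2$. There exist a continuous path $(P_\lambda)_{\lambda\in[-1,1]}$ of commuting pairs on $M$ and disjoint compact sets $K_+,K_-\subset M$ such that:
\begin{itemize}
\item[$(i)$] $\Fix(P_0)$ is a finite subset of $K_+\cup K_-$;
\item[$(ii)$] $\Fix(P_\lambda)\subset K_+$ if $\lambda>0$, and $\Fix(P_\lambda)\subset K_-$ if $\lambda<0$.
\end{itemize}
In particular no fixed point of $P_0$ is stable and the path admits no continuation.
\end{teo}

As a consequence we obtain a complete answer for nilpotent groups.

\begin{teo}
\label{teo:nil}
Let $G$ be a finitely generated nilpotent group and let $M$ be a closed manifold of dimension at least $2$ with $\chi(M)\neq0$. The following conditions are equivalent:
\begin{itemize}
\item[$(i)$] $G/[G,G]$ has rank at most $1$;
\item[$(ii)$] every action of $G$ on $M$ that is sufficiently close to the trivial one and has finitely many global fixed points has a stable one;
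\item[$(iii)$] every path of actions of $G$ on $M$ that stays sufficiently close to the trivial action admits a continuation.
\end{itemize}
\end{teo}

The next result shows that exact commutation is essential in Theorem~\ref{teo:lima}. No pointwise bound for the commutator in terms of the displacement of the generators can replace it, however fast the bound decays. We denote by $d$ a Riemannian distance.

\begin{teo}
\label{teo:almost}
Let $M$ be a closed manifold of dimension at least $2$ and let $\omega:(0,\infty)\to(0,\infty)$ be non-decreasing. Every neighborhood of the identity in $\mathrm{Diff}^\infty(M)$ contains elements $f,g$ without common fixed points such that
\[
d\big(fg(p),gf(p)\big)\leq\omega\big(d(f(p),p)+d(g(p),p)\big)\quad\text{for all } p\in M.
\]
\end{teo}

These theorems concern the persistence of fixed points. They do not decide whether the existence statements of Theorem~\ref{teo:lima} hold in higher dimension.

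Both constructions use the same mechanism. We slow down an action and stretch a thin neighborhood of a hypersurface transverse to its orbits. The limit only retains the normal components of the vector fields along the hypersurface. Hence two actions whose fixed points lie on opposite sides can have the same limit. The analytic version of this procedure is an instance of the classical deformation to the normal cone (cf.\ \cite[Chapter 5]{Ful}).

\section{Preliminaries}

We denote by $\exp(tV)$ the flow of a vector field $V$. The next two lemmas are well known.

\begin{lem}
\label{lem:yorke}
Let $\mathcal B$ be a $C^1$-bounded set of vector fields on a closed manifold. There exists $\tau_0>0$ such that the fixed points of $\exp(\tau V)$ are exactly the zeros of $V$, for all $V\in\mathcal B$ and $0<\tau\leq\tau_0$.
\end{lem}

Indeed, after embedding the manifold in a Euclidean space, the elements of $\mathcal B$ extend to vector fields with a common Lipschitz constant $C$. Their non-constant periodic orbits have period at least $2\pi/C$ by a theorem of Yorke \cite{Yo}.

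\begin{lem}[Hopf]
\label{lem:hopf}
Let $B$ be a compact domain in a closed manifold $M$ such that $M\setminus B$ is non-empty and connected. Let $V$ be a vector field defined near $B$, without zeros on $\partial B$, whose total index in $B$ is $\chi(M)$. Then $V|_B$ extends to a vector field on $M$ with no zeros outside $B$.
\end{lem}

It is convenient to name the paths that we want to construct.

\begin{defi}
A continuous path $(P_\lambda)_{\lambda\in[-1,1]}$ of commuting pairs on a compact manifold is a \emph{jumping path} if it satisfies conditions $(i)$ and $(ii)$ of Theorem~\ref{teo:smooth} for some disjoint compact sets $K_+$ and $K_-$.
\end{defi}

\begin{lem}
\label{lem:jump}
A jumping path admits no continuation, and no fixed point of $P_0$ is stable.
\end{lem}

\begin{proof}
The set $\{(\lambda,p): p\in\Fix(P_\lambda)\}$ is contained in the union of the disjoint compact sets $[0,1]\times K_+$ and $[-1,0]\times K_-$. This proves the first assertion. The open set $M\setminus K_-$ is a neighborhood of $K_+$ and contains no fixed point of $P_\lambda$ for $\lambda<0$. Thus no fixed point of $P_0$ in $K_+$ is stable. The case of $K_-$ is analogous.
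\end{proof}

\section{The analytic family}

In this section we prove Theorem~\ref{teo:analytic}. We build the total space of the family first and trivialize it afterwards.

Consider the set
\[
N=\big\{(\lambda,w,u,r)\in\R\times(\R/2\pi\Z)\times\R^{n-1}\times\R\ :\ \sin w=|u|^2+\lambda r\big\}.
\]
The gradient of $\sin w-|u|^2-\lambda r$ with respect to $(w,u,r)$ is $(\cos w,-2u,-\lambda)$. It does not vanish on $N$, since $u=0$ and $\lambda=0$ imply $\sin w=0$. Hence $N$ is an analytic manifold and $\lambda:N\to\R$ is a submersion. The vector fields
\[
X=\lambda\,\partial_w+\cos w\,\partial_r,\qquad
Y=\tfrac{\lambda}{2}\,u\cdot\partial_u-|u|^2\,\partial_r
\]
commute, and they annihilate both $\lambda$ and $\sin w-|u|^2-\lambda r$. So they define a commuting pair on $N$ tangent to the fibers of $\lambda$. This pair has no fixed point. Indeed $X=0$ implies $\lambda=0$ and $\cos w=0$, so that $|u|=1$ and $Y\neq0$.

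The involution $\iota(\lambda,w,u,r)=(-\lambda,w,u,-r)$ preserves $N$ and sends $(X,Y)$ to $(-X,-Y)$.

\subsection{Compactification of the fibers}
Let $C=\R\times\R\times\R^{n-1}$, with coordinates $(\lambda,x,y)$, and denote
\[
\zeta=x+i(\lambda+|y|^2).
\]
The formulas $x=(\cos w)/r$ and $y=u/\sqrt r$ give $\zeta=e^{iw}/r$ on $N\cap\{r>0\}$. They define an analytic diffeomorphism from this set onto $C\cap\{\zeta\neq0\}$, whose inverse is given by
\[
w=\arg\zeta,\qquad r=1/|\zeta|,\qquad u=y/\sqrt{|\zeta|}.
\]
Since $(\sin w)/r=\lambda+|y|^2$, in these coordinates we have
\begin{equation}
\label{equ:pol}
\begin{aligned}
X&=-\big(x^2+\lambda(\lambda+|y|^2)\big)\,\partial_x-\tfrac12\,x\,y\cdot\partial_y,\\
Y&=x|y|^2\,\partial_x+\tfrac12(\lambda+|y|^2)\,y\cdot\partial_y .
\end{aligned}
\end{equation}
Thus $X$ and $Y$ extend analytically to $C$, and both vanish on $\{\zeta=0\}$.

We attach a copy $C_-$ of $C$ to $N$ along $\{r>0\}$ by this diffeomorphism. We attach a second copy $C_+$ along $\{r<0\}$ by its composition with $\iota$. Let $\overline N$ be the resulting space. The function $r$ extends to a continuous map $\overline N\to[-\infty,\infty]$, and two points with the same value of $r$ lie together in one of the open sets $N$, $C_-$, $C_+$. Hence $\overline N$ is a Hausdorff analytic manifold. The function $\lambda$ extends to an analytic submersion $\overline N\to\R$; on $C_+$ it is minus the first coordinate. The pair $(X,Y)$ extends to an analytic commuting pair tangent to the fibers.

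\begin{lem}
The map $\lambda:\overline N\to\R$ is proper and its fiber over $0$ is diffeomorphic to $\Sp^n$.
\end{lem}

\begin{proof}
Over a compact interval of parameters the set $\{|r|\leq1\}$ is compact, since $|u|^2\leq1+|\lambda|$ on it. Over the same interval each of the sets $\{r\geq1\}$ and $\{r\leq-1\}$ is a closed bounded subset of $\{|\zeta|\leq1\}\subset C$. This proves the first assertion.

The fiber over $0$ is the union of two copies of the smooth convex body $B=\{x^2+|y|^4\leq1\}$ and of the cylinder $\{\sin w=|u|^2\}\times[-1,1]$. The two ends of the cylinder are identified with $\partial B$ by the same map. So the fiber is the double of a ball.
\end{proof}

\subsection*{Proof of Theorem \ref{teo:analytic}}
By the embedding theorem of Grauert \cite{Gr}, $\overline N$ has an analytic Riemannian metric and the fiber over $0$ is analytically diffeomorphic to $\Sp^n$. The flow of $\nabla\lambda/|\nabla\lambda|^2$ is complete because $\lambda$ is proper. It identifies $\overline N$ analytically with $\R\times\Sp^n$, and $(X,Y)$ with an analytic family $P_\lambda$ of commuting pairs.

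The fixed points are the points of $\overline N\setminus N$. They form the sets $\{x=0,\ |y|^2=-\lambda\}$ in $C_-$ and $\{x=0,\ |y|^2=\lambda\}$ in $C_+$, where $\lambda$ denotes the parameter of the fiber. For $\lambda=0$ we obtain two points $p_-\in C_-$ and $p_+\in C_+$. For $\lambda\neq0$ we obtain one $(n-2)$-sphere, which tends to $p_\pm$ when $\lambda\to0^\pm$. It suffices to choose disjoint closed balls $K_\pm$ centered at $p_\pm$ and to rescale the parameter. \qed

\begin{rem}
Let $n=2$ and $\lambda<0$. By \eqref{equ:pol}, at each of the two fixed points the linear part of $Y$ is $|\lambda|\,\mathrm{Id}$ and the linear part of $X$ has eigenvalues $\pm i\lambda$. Hence both points are non-degenerate zeros of index $+1$ for every non-trivial linear combination of $X$ and $Y$.
\end{rem}

\section{Construction of the plugs}

The goal of this section is the following local version of Theorem~\ref{teo:smooth}.

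\begin{pro}
\label{pro:plug}
Let $S$ be a closed disc or a pair of pants. There exist a jumping path $(P_\lambda)$ on $S$ and, near each boundary circle, collar coordinates $(\theta,u)\in\R/\Z\times[0,\varepsilon)$ in which $P_\lambda=(\partial_\theta,0)$ for every $\lambda$.
\end{pro}

\subsection{Stretching a collar}
Let $S$ be a compact surface. Let $H\subset S$ be a finite union of disjoint properly embedded arcs, with a collar $H\times[-2,2]\subset S$ that meets $\partial S$ in $\partial H\times[-2,2]$. We denote by $(y,s)$ the coordinates of the collar. We define $\xi(s)=\exp(-1/(1-s^2))$ for $|s|<1$ and $\xi(s)=0$ otherwise.

\begin{lem}
\label{lem:stretch}
There exists a continuous family $(h_\delta)_{\delta\in(0,1]}$ of diffeomorphisms of $S$, supported in the collar and of the form $h_\delta(y,s)=(y,\Theta_\delta(s))$, with the following property. Given a vector field $V$ on $S$, let $a(y)=ds(V)(y,0)$. Then for every $k$ we have
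\[
\big\|\,\delta\,h_\delta^*V-\xi(s)a(y)\,\partial_s\,\big\|_{C^k}=O(\delta^{1/2}).
\]
\end{lem}

\begin{proof}
Denote $\eta=\delta+\xi$. Fix an even function $\psi\geq0$ supported in $\{1<|s|<2\}$ with $\int_0^2\psi=1$. We define
\[
c_\delta=\int_0^1\frac{\xi}{\eta}\in(0,1),\qquad
\Theta(s)=\Theta_\delta(s)=\int_0^s\Big(\frac{\delta}{\eta}+c_\delta\psi\Big).
\]
Then $\Theta'>0$ and $\Theta(s)=s$ near $s=\pm2$, so $h_\delta$ is a diffeomorphism.

For $|s|\geq1$ we have $\Theta'=1+c_\delta\psi$. This function is at least $1$ and all its derivatives are bounded independently of $\delta$. Hence $\delta h_\delta^*V$ is $O(\delta)$ in every $C^k$ norm outside $\{|s|<1\}$.

On the collar we write $V=\big(a(y)+sA(y,s)\big)\partial_s+B(y,s)\,\partial_y$ with $A$ and $B$ smooth. For $|s|\leq1$ we have $\Theta'=\delta/\eta$, and therefore
\begin{equation}
\label{equ:diff}
\delta h_\delta^*V-\xi a\,\partial_s
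=\delta\Big[\Big(a+\frac{\eta\Theta}{\delta}A(y,\Theta)\Big)\partial_s+B(y,\Theta)\,\partial_y\Big].
\end{equation}
Let us say that a family of functions on $\{|s|\leq1\}$ is \emph{moderate} if all its $C^k$ norms are $O(\delta^{-\epsilon})$ for every $\epsilon>0$. This property is preserved by sums and products. It suffices to show that the bracket in \eqref{equ:diff} is moderate.

For all $j\geq1$ and $0<\epsilon<1$ we have $|\xi^{(j)}|\leq C_{j,\epsilon}\,\xi^{1-\epsilon}$. Since $\eta\geq\max(\xi,\delta)$, it follows that
\[
|\eta^{(j)}|=O(\eta\,\delta^{-\epsilon})\quad\text{for all } j\geq0 \text{ and } \epsilon>0.
\]
By differentiating $\Theta'=\delta/\eta$ we deduce
\[
|\Theta^{(j)}|=O\Big(\frac{\delta}{\eta}\,\delta^{-\epsilon}\Big)\quad\text{for all } j\geq1 \text{ and } \epsilon>0.
\]
The last estimate also holds for $j=0$, because $\eta$ decreases with $|s|$ and so $|\Theta(s)|\leq\delta/\eta(s)$. Thus $\Theta$ is moderate, and $\eta\Theta/\delta$ is moderate by the Leibniz rule. Since $|\Theta|\leq1$, the chain rule shows that $A(y,\Theta)$ and $B(y,\Theta)$ are moderate too.
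\end{proof}

\subsection{A pair whose fixed points lie on one side}
We work in the strip $\R\times[0,3]$ with coordinates $(w,u)$. A \emph{cap} is a smooth properly embedded arc with both ends on $\{u=0\}$, vertical near its ends, which bounds a convex region together with a segment of $\{u=0\}$.

Fix a cap $\kappa$ with ends $(\pm1,0)$ whose only horizontal tangent is at $(0,3/2)$. Let $\Delta$ be the closed region under it. We treat two cases simultaneously:
\begin{itemize}
\item[(a)] $W=\Delta$ and $H=\kappa$;
\item[(b)] $W$ is the closure of $([-2,2]\times[0,3])\setminus\Delta$, and $H=\kappa\cup(\{\pm2\}\times[0,3])$.
\end{itemize}
In both cases $W$ is a disc with corners. Its double $S$ along $H$ is a disc in case (a) and a pair of pants in case (b).

We also fix a second cap $\kappa'$. In case (a) it surrounds $[-5,5]\times[0,5/2]$ without touching it. In case (b) it is a small cap in $\Delta\cap\{u<1/2\}$, disjoint from $\kappa$.

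Now we choose functions with values in $[0,1]$ as follows:
\begin{itemize}
\item $\alpha(w)$ is equal to $1$ on $[-3,3]$ and supported in $[-4,4]$;
\item $\gamma(w)$ is equal to $1$ on $[-4,4]$ and supported in $[-5,5]$;
\item $\beta(u)$ is supported in $(1,2)$ and $\beta(3/2)=1$;
\item $m(w,u)$ is equal to $1$ near $W\cup\{1\leq u\leq2\}$. It vanishes on $\{u\geq5/2\}$ in case (a), and near the closed region under $\kappa'$ in case (b).
\end{itemize}
Consider the pair
\[
Q=\big(\alpha(w)\,m(w,u)\,\partial_w\ ,\ \gamma(w)\,\beta(u)\,\partial_u\big).
\]
On $\{1<u<2\}$ its bracket is $\alpha\gamma'\beta\,\partial_u=0$. The second field vanishes near the complement of this set. So $Q$ is a commuting pair. Near $W$ it is equal to $(\partial_w,\beta\,\partial_u)$. Hence it has no fixed point near $W$, and at each point of $H$ at least one of its fields is transverse to $H$.

Let us transfer $Q$ to $S$. Choose a collar $c:H\times[-L,L]\to\R\times[0,3]$ of $H$ such that:
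\begin{itemize}
\item $c^{-1}(W)=H\times[0,L]$, and $u(c(y,s))=u(y)$ when $y$ is close to $\partial H$;
\item $c(H\times[-L,0])$ is the band between $\kappa$ and $\kappa'$, together with the two rectangles $\{2\leq|w|\leq6\}$ in case (b).
\end{itemize}
Up to rescaling $s$, we can suppose that $L>2$ and that $Q$ has no fixed point in $c(H\times[-2,2])$.

We use $c$ to define the smooth structure of the double $S$. The involution $\sigma$ that exchanges the two copies of $W$ is given by $(y,s)\mapsto(y,-s)$ on the collar. The set $W\cup c(H\times(-L,0])$ contains the support of $Q$ and is naturally an open subset of $S$. We extend $Q$ by zero to a commuting pair $Q_+$ on $S$, and we define
\[
Q_-=-\sigma^*Q_+ .
\]
The complement of $\{|s|<1\}$ in $S$ has two components $E_-\subset W$ and $E_+\subset\sigma(W)$. Both are discs with corners.

\begin{lem}
\label{lem:sides}
The pairs $Q_+$ and $Q_-$ satisfy the following properties:
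\begin{itemize}
\item[$(i)$] $\Fix(Q_\pm)\subset E_\pm\setminus\{|s|\leq2\}$;
\item[$(ii)$] they have the same $\partial_s$-components $(a(y),b(y))$ along $H$, and $(a,b)$ is nowhere $(0,0)$;
\item[$(iii)$] there is an open collar $A$ of $\partial S$, with coordinates $(\theta,u)$, on which they are of the form $(\nu\,\partial_\theta,0)$ with $\nu\geq0$. The diffeomorphisms $h_\delta$ preserve the oriented circles $u=\mathrm{const}$ of $A$.
\end{itemize}
\end{lem}

\begin{proof}
Item $(i)$ holds by construction. Item $(ii)$ follows from the transversality remarked above, since $\sigma$ fixes $H$ pointwise and reverses $s$.

Near $\partial S$ the function $u$ is well defined and $\sigma$-invariant. The components of its level sets are circles, each formed by a horizontal segment of $W$ and its mirror image. We orient them by increasing $w$ in $W$. The first field of $Q_+$ is a non-negative multiple of $\partial_w$, so it is tangent to these circles and compatible with their orientation. Since $\sigma$ reverses that orientation, the same is true for $Q_-$. The second fields vanish near $\partial S$. Finally, $h_\delta$ preserves $y$ and is increasing in $s$. Near the circle coming from $u=3$ we use $3-u$ as the collar coordinate.
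\end{proof}

\subsection{Proof of Proposition \ref{pro:plug}}
We define
\[
R_\lambda=\lambda\,h_\lambda^*Q_+\ \ (\lambda>0),\qquad
R_0=(\xi a\,\partial_s,\ \xi b\,\partial_s),\qquad
R_\lambda=|\lambda|\,h_{|\lambda|}^*Q_-\ \ (\lambda<0).
\]
By Lemmas \ref{lem:stretch} and \ref{lem:sides} this is a continuous path of commuting pairs, and
\begin{equation}
\label{equ:rate}
\|R_\lambda-R_0\|_{C^k}=O(|\lambda|^{1/2})\quad\text{for every }k.
\end{equation}
Moreover $\Fix(R_0)=E_+\cup E_-$, and $\Fix(R_\lambda)\subset E_\pm$ when $\pm\lambda>0$. On $A$ we have $R_\lambda=(\nu_\lambda\partial_\theta,0)$ with $\nu_\lambda\geq0$. It remains to normalize the path near the boundary and to make $\Fix(R_0)$ finite.

\medskip
\noindent{\it The boundary}. By cutting off the sides of $E_\pm$ that lie in $\partial S$ and rounding the corners, we obtain smooth closed discs $D_\pm\subset E_\pm\setminus\partial S$ with $E_\pm\setminus D_\pm\subset A$. Choose $\mu:S\to[0,1]$ equal to $1$ near $\partial S$ and whose zero set is exactly $D_+\cup D_-\cup(S\setminus A)$. On $A$ we replace $R_\lambda$ with
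\[
\big(((1-\mu)\nu_\lambda+\mu)\,\partial_\theta\,,\,0\big),
\]
and we keep the notation $R_\lambda$. The new pairs commute, satisfy \eqref{equ:rate} and are equal to $(\partial_\theta,0)$ near $\partial S$. Their fixed points are the old ones that lie in $\{\mu=0\}$. Hence now
\[
\Fix(R_0)=D_+\cup D_-,\qquad \Fix(R_\lambda)\subset D_\pm\ \text{ when }\pm\lambda>0.
\]
In particular all the derivatives of $R_0$ vanish on $D_+\cup D_-$.

\medskip
\noindent{\it Collapsing the discs}. Choose disjoint closed discs $K_\pm\subset S\setminus\partial S$ with polar coordinates in which $K_\pm=\{r\leq3\}$ and $D_\pm=\{r\leq1\}$. Fix a diffeomorphism $\rho_0:[1,3]\to[0,3]$ equal to $r-1$ on $[1,2]$ and to $r$ near $3$. Fix also a non-decreasing function $\varphi$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Given $0<\epsilon\leq1/2$ we define $\rho_\epsilon=\rho_0$ on $[1+\epsilon,3]$ and
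\[
\rho_\epsilon(r)=\Big(1-\varphi\big(\tfrac{r-1}{\epsilon}\big)\Big)\frac{\epsilon r}{4}
+\varphi\big(\tfrac{r-1}{\epsilon}\big)(r-1)\quad\text{for } 0\leq r\leq1+\epsilon.
\]
On $[1+\epsilon/2,1+\epsilon]$ we have $\epsilon r/4<r-1$. Hence $\rho_\epsilon'\geq\epsilon/4$ on $[0,1+\epsilon]$.

Let $\pi_\epsilon$ be the diffeomorphism of $S$ that acts by $r\mapsto\rho_\epsilon(r)$ on $K_\pm$ and by the identity elsewhere. Every $C^k$ norm of $\pi_\epsilon^{\pm1}$ is bounded by a constant times a power of $1/\epsilon$.

The pair $R_0$ is flat along $D_\pm$, so its $C^k$ norm on $\{r\leq1+\epsilon\}$ is $O(\epsilon^{l})$ for all $k$ and $l$. Thus the same is true for $(\pi_\epsilon)_*R_0$ on $\{r\leq\epsilon\}$. Moreover $(\pi_{\epsilon'})_*R_0$ and $(\pi_\epsilon)_*R_0$ coincide outside $\{r<\epsilon\}$ whenever $\epsilon'\leq\epsilon$. It follows that $(\pi_\epsilon)_*R_0$ converges in the $C^\infty$ topology, when $\epsilon\to0$, to a commuting pair $P_0$ whose fixed points are the centers of $K_+$ and $K_-$.

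For $\lambda\neq0$ we define
\[
\epsilon(\lambda)=\frac{1}{2+\log(1/|\lambda|)},\qquad P_\lambda=(\pi_{\epsilon(\lambda)})_*R_\lambda .
\]
By \eqref{equ:rate}, the $C^k$ norm of $(\pi_{\epsilon(\lambda)})_*(R_\lambda-R_0)$ is at most a constant times $|\lambda|^{1/2}$ times a power of $1/\epsilon(\lambda)$. Therefore $P_\lambda\to P_0$ when $\lambda\to0$. Finally $\Fix(P_\lambda)\subset K_\pm$ when $\pm\lambda>0$, and nothing has changed near $\partial S$. \qed

\section{Proof of Theorem \ref{teo:smooth}}

By Lemma~\ref{lem:jump} it suffices to construct a jumping path on $M$. Let $n=\dim M$. If $n$ is odd we take $P_\lambda=(V,0)$, where $V$ is a vector field without zeros.

\subsection*{The case $n=2$}
The surface $M$ is a union of disjoint discs, pairs of pants and M\"obius strips, joined by annuli. On the discs and the pairs of pants we place the paths of Proposition~\ref{pro:plug}. On each M\"obius strip we place the pair $(\partial_\theta,0)$, where $\partial_\theta$ generates the standard circle action, which has no fixed points.

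On each annulus we can choose coordinates $(\theta,u)$ such that the pairs prescribed near its ends are $(\partial_\theta,0)$ and $(\pm\partial_\theta,0)$. We join them by
\[
\big(\cos t(u)\,\partial_\theta,\ \sin t(u)\,\partial_\theta\big),
\]
where $t$ is equal to $0$ near one end and to $0$ or $\pi$ near the other. This pair commutes and has no fixed points. We obtain a jumping path, whose sets $K_\pm$ are the unions of those of the plugs.

\subsection*{The case of even $n\geq4$}
Choose a closed orientable surface $S_0$ with $\chi(S_0)\leq\chi(M)$. Let $S_1,\dots,S_k$ be closed discs, where $k=\chi(M)-\chi(S_0)$. Each $S_j$ carries a jumping path $(X^j_\lambda,Y^j_\lambda)$, given by the previous case if $j=0$ and by Proposition~\ref{pro:plug} otherwise.

Let $D$ be the closed unit ball of $\mathbb C^{(n-2)/2}$. We embed the products $B_j=S_j\times D$ disjointly in a chart of $M$. The complement of their union is connected, since the surfaces $S_j$ have codimension at least $2$.

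Let $J(v)=iv$ be the rotation field on $D$. Let $\phi(v)$ be a function of $|v|$ that is equal to $1$ near $0$ and to $0$ near $\partial D$. On $B_j$ we define
\[
P_\lambda=\big(\phi X^j_\lambda+J\,,\ \phi Y^j_\lambda\big).
\]
The three fields $X^j_\lambda$, $Y^j_\lambda$ and $J$ commute and annihilate $\phi$. So $P_\lambda$ is a commuting pair. Its fixed point set is $\Fix(X^j_\lambda,Y^j_\lambda)\times\{0\}$.

Near $\partial B_j$ we have $P_\lambda=(V,0)$, where $V$ has no zeros and does not depend on $\lambda$. Since $J$ has index $1$ at the origin, the total index of $\phi X^j_\lambda+J$ in $B_j$ is equal to that of $X^j_\lambda$ in $S_j$, which is $\chi(S_j)$. These indices add up to $\chi(M)$. By Lemma~\ref{lem:hopf}, $V$ extends without zeros to the complement of the sets $B_j$. We define $P_\lambda=(V,0)$ there and obtain a jumping path on $M$. \qed

\medskip
In our examples on surfaces every direction of $\R^2$ is the isotropy direction of some one-dimensional orbit of $P_0$. The next consequence of a result of Hirsch shows that this cannot be avoided.

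\begin{pro}
Let $P=(X,Y)$ be a commuting pair with finitely many fixed points on a closed surface $S$ with $\chi(S)\neq0$. Suppose that some non-trivial combination $aX+bY$ vanishes only on $\Fix(P)$. Then $P$ has a stable fixed point.
\end{pro}

\begin{proof}
Some $p\in\Fix(P)$ is an isolated zero of $aX+bY$ with non-zero index. Let $U$ be a small disc around $p$. If $(X',Y')$ is a commuting pair close to $P$, then $aX'+bY'$ has no zeros on $\partial U$ and has non-zero index in $U$. By \cite{Hi2}, an action of a connected nilpotent Lie group on a surface has a global fixed point in every compact isolated set of zeros, of non-zero index, of one of its vector fields. Hence $(X',Y')$ has a fixed point in $U$.
\end{proof}

\section{Replacing $\R^2$ with a discrete group}

Throughout this section $P_\lambda=(X_\lambda,Y_\lambda)$ is a jumping path on $M$, with associated sets $K_\pm$. By Lemma~\ref{lem:yorke}, for every small $\tau>0$ the commuting diffeomorphisms
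\[
f_\lambda=\exp(\tau X_\lambda),\qquad g_\lambda=\exp(\tau Y_\lambda)
\]
satisfy $\Fix(f_\lambda)\cap\Fix(g_\lambda)=\Fix(P_\lambda)$ for all $\lambda$. Moreover they tend to the identity, uniformly in $\lambda$, when $\tau\to0$.

\subsection*{Proof of Theorem \ref{teo:nil}}
Suppose that $G/[G,G]$ has rank at least $2$. Then $G$ maps onto $\Z^2$, and $(f_\lambda,g_\lambda)$ defines a path of actions of $G$ as close as we wish to the trivial one. Lemma~\ref{lem:jump} shows that neither $(ii)$ nor $(iii)$ holds.

Suppose that the rank is at most $1$. The torsion subgroup $T$ of $G$ is finite. The quotient $G/T$ is a torsion-free nilpotent group whose abelianization has rank at most $1$, hence it is cyclic. By Newman's theorem \cite{Ne}, a finite group acting on $M$ with sufficiently small orbits acts trivially. So an action of $G$ close to the trivial one is generated by a single diffeomorphism $f$ homotopic to the identity, whose Lefschetz number is $\chi(M)\neq0$. If $\Fix(f)$ is finite then one of its points has non-zero index, and this point is stable. This proves $(ii)$.

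Consider now a path $(f_\lambda)$ of such diffeomorphisms that admits no continuation. In a compact space, two closed sets that meet no common component can be separated by an open and closed set. So the compact set $\{(\lambda,p):f_\lambda(p)=p\}$ has an open and closed subset that contains all its points with $\lambda=-1$ and none with $\lambda=1$. By homotopy invariance, the fixed point index of the slices of this subset is independent of $\lambda$. We obtain $\chi(M)=0$, a contradiction. This proves $(iii)$. \qed

\subsection*{Proof of Theorem \ref{teo:almost}}
Choose $\psi:M\to[0,1]$ equal to $0$ near $K_+$ and to $1$ near $K_-$. Let $U$ be an open neighborhood of $K_+\cup K_-$ on which $\psi$ takes only the values $0$ and $1$. Choose a smaller open neighborhood $U'$ with $\overline{U'}\subset U$. For $\lambda\in[0,1]$ we define
\[
(X'_\lambda,Y'_\lambda)=\psi P_\lambda+(1-\psi)P_{-\lambda}.
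\]
These fields commute on $U$ and are equal to $P_0$ for $\lambda=0$.

They have no common zero in $U$ if $\lambda>0$. Indeed, where $\psi=1$ they coincide with $P_\lambda$, whose fixed points lie in $K_+\subset\{\psi=0\}$. Where $\psi=0$ they coincide with $P_{-\lambda}$, whose fixed points lie in $K_-\subset\{\psi=1\}$.

Denote $f'_\lambda=\exp(\tau X'_\lambda)$ and $g'_\lambda=\exp(\tau Y'_\lambda)$. We fix $\tau>0$ small enough that the following properties hold for all $\lambda\in[0,1]$:
\begin{itemize}
\item $f'_\lambda$ and $g'_\lambda$ belong to the prescribed neighborhood of the identity;
\item Lemma~\ref{lem:yorke} applies to $X'_\lambda$ and $Y'_\lambda$;
\item a point of $U'$ does not leave $U$ when it follows these two fields for a total time at most $4\tau$.
\end{itemize}
Then $f'_\lambda g'_\lambda=g'_\lambda f'_\lambda$ on $U'$. For $\lambda>0$ the two maps have no common fixed point in $U'$.

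On the compact set $M\setminus U'$ the maps $f'_0$ and $g'_0$ have no common fixed point. Hence there exists $c>0$ such that
\[
d(f'_\lambda(p),p)+d(g'_\lambda(p),p)\geq c
\]
for all $p\notin U'$ and all small $\lambda$. Since $f'_0$ and $g'_0$ commute on the whole of $M$, for small $\lambda>0$ we also have $d(f'_\lambda g'_\lambda(p),g'_\lambda f'_\lambda(p))\leq\omega(c)$ for every $p$. It suffices to take $f=f'_\lambda$ and $g=g'_\lambda$. \qed

\medskip
We finish with the consequence for foliations. Given a foliation of $F\times M$ transverse to the factor $M$, we call a leaf \emph{simple} if it projects diffeomorphically onto $F$.

\begin{cor}
Let $F$ be a closed manifold with first Betti number at least $2$, and let $M$ be a closed manifold of dimension at least $2$. Every neighborhood of the foliation of $F\times M$ by the fibers $F\times\{p\}$ contains a foliation with finitely many simple leaves, each of which has a neighborhood containing no simple leaf of some arbitrarily close foliations.
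\end{cor}

\begin{proof}
Choose closed $1$-forms $\omega_1,\omega_2$ on $F$ whose periods define a surjection $\pi_1(F)\to\Z^2$. The plane field
\[
\big\{\big(v,\ \tau\,\omega_1(v)X_\lambda+\tau\,\omega_2(v)Y_\lambda\big): v\in TF\big\}
\]
is integrable, and its holonomy group is generated by $f_\lambda$ and $g_\lambda$. So its simple leaves are exactly the sets $F\times\{p\}$ with $p\in\Fix(P_\lambda)$. We take $\tau$ small and $\lambda=0$, and we apply Lemma~\ref{lem:jump}.
\end{proof}

\end{document}
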